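\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}[1]{\left\|{#1}\right\|}
\newcommand{\set}[2]{\left\{{#1}\;:\;{#2}\right\}}
\newcommand{\cat}{{}^\frown}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title[Uniform approximation of convex functions]{Uniform approximation of convex functions on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
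In 2013 Azagra asked whether convex functions on separable Hilbert space can be approximated by $C^2$-smooth convex functions, uniformly on the whole space. We show that this fails, even if the function is Lipschitz and any finite error is allowed. We go on to prove that a separable space not containing $c_0$ admits such approximations if and only if it has an equivalent $C^2$-smooth norm and does not contain $\ell_2$, and that $C^3$-smooth approximations can exist only on $c_0$-saturated spaces. On $c_0(\Gamma)$, where $\Gamma$ is any set, $C^\infty$-smooth approximations always exist. The separable $C(K)$ spaces are classified as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space and let $k\in\N\cup\{\infty\}$. We shall say that $X$ has \emph{property $(A_k)$} if, given a continuous convex function $\varphi:X\to\R$ and $\ep>0$, there is a $C^k$-smooth convex function $\psi:X\to\R$ such that
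\[
|\varphi(x)-\psi(x)|\;\leq\;\ep \qquad\text{for all }x\in X.
\]
All derivatives are meant in the sense of Fr\'echet. Two functions on $X$ are \emph{at finite distance} if their difference is bounded.

If the estimate is required on bounded sets only, then a good deal is known. On a separable space having a $C^k$-smooth norm, every equivalent norm can be approximated in this way by $C^k$-smooth norms \cite{dfh,ht}. The same holds, with $k=\infty$, on $c_0(\Gamma)$ \cite{bs}, and on a number of spaces with symmetric bases and $C(K)$ spaces treated by Smith and Troyanski \cite{st}.

Much less is known about approximation on the whole space. Azagra proved that finite-dimensional spaces have $(A_\infty)$ \cite{a}. Azagra and Mudarra proved that $X$ has $(A_1)$ if it has an equivalent norm whose dual norm is locally uniformly rotund \cite{am}. The following question was raised in \cite{a}, where it is observed that the results on bounded sets do not appear to answer it.

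\begin{prob}[Azagra]\label{prob_az}
Let $\varphi$ be a convex function on $\ell_2$ that is bounded on bounded sets. Is $\varphi$ a uniform limit of $C^2$-smooth convex functions?
\end{prob}

To our knowledge, $(A_2)$ has not been decided for any infinite-dimensional space that has a $C^2$-smooth norm. Our first result solves Problem \ref{prob_az}.

\begin{thm}\label{thm_hilbert}
If $X$ contains an isomorphic copy of $\ell_2$, then there is a Lipschitz convex function on $X$ that is not at finite distance from any twice differentiable convex function. On $\ell_2$ one can take $\varphi(x)=\n{x^+}$, where $x^+$ is the coordinatewise positive part of $x$.
\end{thm}

In the absence of $c_0$, this is the only new obstruction to $C^2$-smooth approximation on separable spaces, while $C^3$-smooth approximation always fails.

\begin{thm}\label{thm_noc0}
Let $X$ be an infinite-dimensional Banach space that contains no isomorphic copy of $c_0$.
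\begin{enumerate}
\item If $X$ is separable, then it has $(A_2)$ if and only if it admits an equivalent $C^2$-smooth norm and contains no isomorphic copy of $\ell_2$.
\item The space $X$ does not have $(A_3)$.
\end{enumerate}
\end{thm}

Property $(A_k)$ passes to closed subspaces, so it follows that every space with $(A_3)$ is $c_0$-saturated. Such spaces do exist.

\begin{thm}\label{thm_c0}
Given any set $\Gamma$, every closed subspace of $c_0(\Gamma)$ has $(A_\infty)$.
\end{thm}

\begin{thm}\label{thm_CK}
Let $K$ be a compact metrizable space. If the Cantor-Bendixson derivative $K^{(\omega)}$ is empty, then $C(K)$ has $(A_\infty)$. Otherwise, $C(K)$ does not have $(A_2)$.
\end{thm}

These theorems decide $(A_k)$, $k\geq2$, for the classical separable spaces $\ell_p$, $L_p[0,1]$ ($1\leq p<\infty$) and $C(K)$. Among the infinite-dimensional ones, those isomorphic to $c_0$ have $(A_\infty)$, the spaces $\ell_p$ with $p>2$ have $(A_2)$ but not $(A_3)$, and the rest fail $(A_2)$.

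Our starting point is the idea behind \cite[Theorem 3.5]{st}, which itself develops \cite{bs}. There, a set of functionals is cut into countably many layers with the help of a $w^*$-lower semicontinuous function. Each layer is approximated separately and is given a small reward that exceeds the error made. The rewards die away, so that the $w^*$-limit points of the approximating functionals lose to the functionals themselves. We use this scheme with additive rewards. One of its features has to be given up: the approximating functionals in \cite{st} may stray a little from the set being approximated, whereas an error in slope, however small, becomes unbounded on the whole space. We must therefore approximate from inside. The positive results show when this can be done, and the counterexamples exploit the same constraint.

Section \ref{sect_frame} contains the general tools. Theorems \ref{thm_hilbert} and \ref{thm_c0} are proved in Sections \ref{sect_hilbert} and \ref{sect_c0}, and the two parts of Theorem \ref{thm_noc0} in Sections \ref{sect_C2} and \ref{sect_trees}. The last section treats $C(K)$ spaces and a predual of a Lorentz space.

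\section{A framework for uniform approximation}\label{sect_frame}

We begin with the constraint on slopes, in the form in which it will be used.

\begin{lem}\label{lem_monotone}
Let $\varphi$ be sublinear, let $\psi$ be convex and at finite distance from $\varphi$, and let $\varphi(v)\leq0$. Then $\psi(x+tv)\leq\psi(x)$ whenever $x\in X$ and $t\geq0$.
\end{lem}

\begin{proof}
We have $\varphi(x+tv)\leq\varphi(x)$, so the convex function $t\mapsto\psi(x+tv)$ is bounded above on $[0,\infty)$. Hence it is non-increasing.
\end{proof}

The next lemma smooths a locally finite maximum. It is a version of a standard device that goes back to Kuiper's norm on $c_0$ (see \cite[Chapter V]{dgz}).

\begin{lem}\label{lem_max}
Let $g_i$, $i\in I$, be $C^k$-smooth convex functions on $X$, let $0<\eta_i\leq\eta$, and set $g=\sup_i g_i$. Suppose that, for every $x\in X$, there are a neighbourhood $U$ of $x$ and a number $t_0<g(x)$ such that $g_i+\eta_i\leq t_0$ on $U$ for all but finitely many $i$. Then there is a $C^k$-smooth convex function $\psi$ satisfying $g\leq\psi\leq g+\eta$.
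\end{lem}

\begin{proof}
The hypothesis implies that $g(x)$ is finite and attained at every $x$. Fix a $C^\infty$-smooth convex function $\beta$ on $\R$ that vanishes on $(-\infty,0]$, has positive derivative on $(0,\infty)$, and satisfies $\beta(1)=1$. Define
\[
\Phi(x,t)\;=\;\sum_{i\in I}\beta\bigg(1+\frac{g_i(x)-t}{\eta_i}\bigg)
\qquad\text{and}\qquad
\psi(x)\;=\;\inf\set{t}{\Phi(x,t)\leq1}.
\]
Since $\Phi:X\times\R\to[0,\infty]$ is convex, so is $\psi$. We have $\Phi(x,t)>1$ if $t<g(x)$, and $\Phi(x,t)=0$ if $t\geq g(x)+\eta$. Thus $g\leq\psi\leq g+\eta$. Given $x$, $U$ and $t_0$ as in the statement, the sum is finite on $U\times(t_0,\infty)$, and $\psi(x)>t_0$. At $(x,\psi(x))$ we have $\Phi=1$ and $\partial\Phi/\partial t<0$. As $\Phi$ is non-increasing in $t$, the Implicit Function Theorem shows that $\psi$ is $C^k$-smooth near $x$.
\end{proof}

The first part of the following result is essentially due to Azagra and Mudarra \cite{am}. Its proof is the simplest instance of the use of rewards.

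\begin{prop}\label{prop_reduce} Let $X$ be a Banach space.
\begin{enumerate}
\item If every Lipschitz convex function on $X$ is a uniform limit of $C^k$-smooth convex functions, then $X$ has $(A_k)$.
\item Every Lipschitz convex function on a closed subspace $Y$ extends to a Lipschitz convex function on $X$. If $X$ has $(A_k)$, then so does $Y$.
\item If $X$ has $(A_k)$, then it admits an equivalent $C^k$-smooth norm.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\varphi$ be continuous and convex, and let $\ep>0$. For all sufficiently large $n$,
\[
\varphi_n(x)\;=\;\inf\set{\varphi(y)+n\n{x-y}}{y\in X}
\]
defines a Lipschitz convex function with $\varphi_n\leq\varphi$. Moreover, $\varphi_n(x)=\varphi(x)$ once $n$ exceeds the norm of a subgradient of $\varphi$ at $x$. Set $\eta_n=\ep/n$ and choose $C^k$-smooth convex functions $g_n$ with $\varphi_n+\eta_n\leq g_n\leq\varphi_n+2\eta_n$. Then $\varphi<g\leq\varphi+2\ep$, where $g=\sup_n g_n$. As $g_n+\eta_n\leq\varphi+3\eta_n$ and $\varphi$ is continuous, the hypothesis of Lemma \ref{lem_max} holds at $x$ for any $t_0\in(\varphi(x),g(x))$. We obtain $\psi$ with $\varphi\leq\psi\leq\varphi+3\ep$.

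(2) If $\varphi$ is convex and $\Lambda$-Lipschitz on $Y$, then $x\mapsto\inf_{y\in Y}(\varphi(y)+\Lambda\n{x-y})$ is the required extension. Now apply (1) to $Y$.

(3) Let $\psi$ be convex, $C^k$-smooth and at finite distance from the norm. The set $\set{x}{\psi(x)+\psi(-x)\leq2\psi(0)+1}$ is a bounded symmetric convex body. Its Minkowski functional is $C^k$-smooth away from $0$, by the Implicit Function Theorem.
\end{proof}

We shall also need one known structural result.

\begin{thm}[\cite{fwz}; see also {\cite[Section V.3]{dgz}}]\label{thm_fwz}
If $X$ admits an equivalent $C^2$-smooth norm and contains no isomorphic copy of $c_0$, then $X$ is superreflexive.
\end{thm}

\section{Spaces containing $\ell_2$}\label{sect_hilbert}

Wells used the negative cone of $\ell_2$ to rule out approximation by functions having a uniformly continuous second derivative \cite{w}. We use the same cone, together with a cancellation of second-order terms in the spirit of his argument. Lemma \ref{lem_monotone} and a maximality argument allow us to do without any uniformity. Let $(e_n)$ be the standard basis of $\ell_2$.

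\begin{prop}\label{prop_cone}
Let $\psi:\ell_2\to\R$ be twice differentiable, and suppose that $\psi(x-te_n)\leq\psi(x)$ whenever $x\in\ell_2$, $n\in\N$ and $t\geq0$. Then, given $R,\eta>0$, there exists $x\geq0$ such that $\n{x}=R$ and $\psi(x)\leq\psi(0)+\eta R^2$.
\end{prop}

\begin{proof}
Order the closed set
\[
S\;=\;\set{x\in\ell_2}{x\geq0,\ \n{x}\leq R\text{ and }\psi(x)\leq\psi(0)+\eta\n{x}^2}
\]
coordinatewise. It contains $0$, and every non-empty chain in $S$ converges in norm to its coordinatewise supremum. By Zorn's Lemma, $S$ has a maximal element $x$.

Assume that $\n{x}<R$. The second-order terms in the Taylor expansions of $\psi(x+h)$ and $\psi(x-h)$ agree. Hence there exists $t\in(0,R-\n{x})$ such that
\[
\psi(x+h)-\psi(x-h)\;\leq\;2\psi'(x)(h)+\tfrac12\eta t^2\qquad\text{whenever }\n{h}=t.
\]
Choose $n$ so large that $\psi'(x)(e_n)\leq\frac14\eta t$. As the $n$th coordinate of $x$ is non-negative,
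\[
\psi(x+te_n)\;\leq\;\psi(x-te_n)+\eta t^2\;\leq\;\psi(0)+\eta(\n{x}^2+t^2)\;\leq\;\psi(0)+\eta\n{x+te_n}^2.
\]
Thus $x+te_n\in S$, which contradicts maximality. Therefore $\n{x}=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_hilbert}]
By Proposition \ref{prop_reduce} (2), it is enough to treat $X=\ell_2$. The function $\varphi(x)=\n{x^+}$ is sublinear and $1$-Lipschitz, and $\varphi(-e_n)=0$ for all $n$. Suppose that $\psi$ is convex and twice differentiable, and that $|\varphi-\psi|\leq C$. By Lemma \ref{lem_monotone}, we can apply Proposition \ref{prop_cone} with $R=2C+2$ and $\eta=R^{-2}$. The resulting point $x$ satisfies
\[
C+2\;=\;\varphi(x)-C\;\leq\;\psi(x)\;\leq\;\psi(0)+1\;\leq\;C+1,
\]
which is absurd.
\end{proof}

\section{Approximation on $c_0(\Gamma)$}\label{sect_c0}

On the dual of $c_0(\Gamma)$, the lower semicontinuous function used in \cite{st} is the $\ell_1$-norm. We add a small multiple of it to the convex conjugate. In place of the finitely supported functionals of \cite{st}, we take finite nets inside certain relatively compact layers.

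Fix a convex $\Lambda$-Lipschitz function $\varphi$ on $c_0(\Gamma)$, where $\Lambda>0$, and fix $\delta>0$. The conjugate $\varphi^*(f)=\sup_x(f(x)-\varphi(x))$ is $w^*$-lower semicontinuous on $\ell_1(\Gamma)$, and its domain $D$ lies in the ball of radius $\Lambda$. Given $f\in D$, set
\[
c(f)\;=\;\varphi^*(f)+\delta\n{f}_1\qquad\text{and}\qquad a_f(x)\;=\;f(x)-c(f),
\]
and define $V=\sup_{f\in D}a_f$. This supremum is attained at every point, by $w^*$-compactness. The function $V$ is $\Lambda$-Lipschitz, and $\varphi-\delta\Lambda\leq V\leq\varphi$.

Every sequence in $D$ has a coordinatewise convergent subsequence, because supports are countable. If $f_m\to f$ coordinatewise, then $f_m\to f$ in the $w^*$-topology and $\n{f_m}_1-\n{f_m-f}_1\to\n{f}_1$. So if, in addition, $(c(f_m))$ is bounded above, then $f\in D$ and
\begin{equation}\label{eqn_steep}
c(f_m)\;\geq\;c(f)+\delta\n{f_m-f}_1-o(1).
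\end{equation}

Given a finite set $H\subseteq\Gamma$ and $n\in\N$, let $M(H,n)$ be the set of all $f\in D$ such that $|f(\gamma)|\geq1/n$ for all $\gamma\in H$, and such that some $x\in c_0(\Gamma)$ satisfies
\begin{equation}\label{eqn_witness}
\n{x}_\infty\leq n,\qquad a_f(x)=V(x),\qquad |x(\gamma)|\leq\tfrac12\delta\ \text{ for all }\gamma\in\supp(f)\setminus H.
\end{equation}

\begin{lem}\label{lem_layer}
The set $\set{(f,c(f))}{f\in M(H,n)}$ is relatively norm-compact in $\ell_1(\Gamma)\times\R$.
\end{lem}

\begin{proof}
By \eqref{eqn_witness}, $c$ is bounded on $M(H,n)$. Let $f_m\in M(H,n)$ converge coordinatewise to $f$, and let $x_m$ satisfy \eqref{eqn_witness} for $f_m$. It suffices to prove that $\n{f_m-f}_1\to0$. As $a_f(x_m)\leq V(x_m)=a_{f_m}(x_m)$, inequality \eqref{eqn_steep} yields
\[
(f_m-f)(x_m)\;\geq\;c(f_m)-c(f)\;\geq\;\delta\n{f_m-f}_1-o(1).
\]
On the other hand, splitting $\Gamma$ into three parts gives
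\[
(f_m-f)(x_m)\;\leq\;n\sum_{\gamma\in H}|f_m(\gamma)-f(\gamma)|+\tfrac12\delta\n{f_m-f}_1+n\sum_{\gamma\notin\supp(f_m)}|f(\gamma)|.
\]
The first term tends to $0$. So does the last, because each element of $\supp(f)$ eventually belongs to $\supp(f_m)$. The two estimates together give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_c0}]
By Proposition \ref{prop_reduce}, it is enough to approximate the function $\varphi$ above. Set $\ep_n=\delta/(4n)$. Using Lemma \ref{lem_layer}, choose finite sets $F(H,n)\subseteq M(H,n)$ such that, for every $f\in M(H,n)$, some $f'\in F(H,n)$ satisfies $|a_f-a_{f'}|\leq\frac12\ep_n$ on the ball of radius $n$. Let $I$ be the set of triples $i=(H,n,f)$ with $f\in F(H,n)$, and define
\[
g_i\;=\;a_f+\ep_n,\qquad \eta_i\;=\;\ep_n\qquad\text{and}\qquad g\;=\;\sup_{i\in I}g_i\;\leq\;V+\tfrac14\delta.
\]
We check the hypothesis of Lemma \ref{lem_max} at a point $x$. Take $f$ with $a_f(x)=V(x)$, and let $H$ be the finite set of all $\gamma\in\supp(f)$ with $|x(\gamma)|>\frac12\delta$. Then $f\in M(H,n)$ for large $n$, and so $g(x)\geq V(x)+\frac12\ep_n$. Fix $\kappa>0$ such that $g(x)>V(x)+2\kappa$.

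We claim that only finitely many $i\in I$ satisfy
\begin{equation}\label{eqn_active}
g_i(x)+\eta_i\;>\;V(x)+\kappa.
\end{equation}
Inequality \eqref{eqn_active} forces $2\ep_n>\kappa$, which leaves finitely many values of $n$. So if the claim fails, then \eqref{eqn_active} holds for a sequence of triples $(H_m,n,f_m)$, in which $n$ is fixed and the $H_m$ are distinct. The sequence $(c(f_m))$ is then bounded above, and we may assume that $(f_m)$ has a coordinatewise limit $f\in D$. The set of $\gamma$ with $|f(\gamma)|\geq1/(2n)$ is finite, so it contains $H_m$ for only finitely many $m$. Hence $\n{f_m-f}_1\geq1/(2n)$ for large $m$, and by \eqref{eqn_steep},
\[
\limsup_m a_{f_m}(x)+2\ep_n\;\leq\;a_f(x)-\frac{\delta}{2n}+2\ep_n\;\leq\;V(x).
\]
This contradicts \eqref{eqn_active} and proves the claim.

Each $g_i$ is $\Lambda$-Lipschitz, so we can take $t_0=V(x)+2\kappa$ and let $U$ be the ball of radius $\kappa/\Lambda$ about $x$. Lemma \ref{lem_max} provides a $C^\infty$-smooth convex function $\psi$ such that $\varphi-\delta\Lambda\leq\psi\leq\varphi+\frac12\delta$.
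\end{proof}

\section{$C^2$-smooth approximation on reflexive spaces}\label{sect_C2}

Throughout this section, $X$ is a separable, reflexive, infinite-dimensional space that contains no isomorphic copy of $\ell_2$, and whose norm is $C^2$-smooth. We write $B$ for its closed unit ball, and set
\[
\Delta_hF(x)\;=\;F(x+h)+F(x-h)-2F(x).
\]
We shall regularize twice, using familiar operations that do not introduce new slopes. The first is an infimal convolution. Its kernel is modelled on Kadec's use of distances to finite-dimensional subspaces. The second is an integral convolution along countably many directions, a method used in \cite{fwz} to obtain G\^ateaux smoothness. The absence of $\ell_2$ will make the outcome $C^2$-smooth in the Fr\'echet sense.

The unit ball of a reflexive space has a strongly exposed point \cite{fhhmz}. Let $x_0$ be such a point of $B$, strongly exposed by a norm-one functional $f_0$, and define
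\[
G(h)\;=\;\n{x_0+h}-1-f_0(h)+f_0(h)^2.
\]
This function is convex, non-negative, bounded on bounded sets and $C^2$-smooth on the open unit ball, and $G(0)=0$. If $G(h_m)\to0$, then $f_0(x_0+h_m)\to1$ and $\n{x_0+h_m}\to1$. Therefore
\begin{equation}\label{eqn_strong}
G(h_m)\to0\quad\text{implies}\quad\n{h_m}\to0.
\end{equation}
Fix $M>0$ such that $\n{G''}\leq M$ near $0$. Let $\rho\in(0,\frac14)$ be any number small enough for this bound to hold on $3\rho B$. By \eqref{eqn_strong}, $c:=\inf\set{G(h)}{\n{h}\geq\rho}$ is positive.

\begin{lem}\label{lem_forms}
Given a compact set $Z\subseteq2\rho B$ and $\eta>0$, there are $\tau>0$ and a closed finite-codimensional subspace $Y$ such that $\Delta_hG(z)\leq\eta\n{h}^2$ whenever $\dist(z,Z)\leq\tau$, $h\in Y$ and $\n{h}\leq\tau$.
\end{lem}

\begin{proof}
Let $Q$ be a bounded, symmetric, positive semidefinite bilinear form on $X$. We claim that $Q(h,h)\leq\frac12\eta\n{h}^2$ on some closed finite-codimensional subspace. If not, then we can choose unit vectors $h_n$ inductively so that $Q(h_n,h_n)>\frac12\eta$, $Q(h_m,h_n)=0$ for $m<n$, and
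\[
|G'(x)(h_n)|\;\leq\;2^{-n}\qquad\text{for all }x\in\rho B\cap\lspan(h_m)_{m<n}.
\]
For the last condition, take $h_n$ in the kernels of a finite $2^{-n}$-net of the compact set formed by these functionals $G'(x)$.

Fix $s\in(0,\rho)$ with $s+Ms^2<c$. Let $\sum a_n^2\leq s^2$ and set $x_n=\sum_{m\leq n}a_mh_m$. By Taylor's formula and induction on $n$,
\[
G(x_n)\;\leq\;\sum_{m\leq n}(2^{-m}|a_m|+Ma_m^2)\;<\;c,\qquad\text{and hence}\qquad\n{x_n}<\rho.
\]
Thus $(h_n)$ satisfies an upper $\ell_2$-estimate. It satisfies a lower one too, because $\frac12\eta\sum_{m\leq n}a_m^2\leq Q(x_n,x_n)\leq\n{Q}\n{x_n}^2$. So $X$ contains $\ell_2$, and this contradiction proves the claim.

By compactness, there are $\tau\in(0,\frac12\rho)$ and $z_1,\dots,z_r\in Z$ such that, whenever $\dist(z,Z)\leq2\tau$, the form $G''(z)$ is within $\frac12\eta$ of some $G''(z_j)$. Let $Y$ be the intersection of the subspaces given by the claim for the forms $G''(z_j)$. To finish, note that $\Delta_hG(z)\leq\max_{|t|\leq1}G''(z+th)(h,h)$.
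\end{proof}

\begin{defn}\label{defn_tame}
We call a Lipschitz convex function $F$ on $X$ \emph{tame} if the following two conditions hold.
\begin{enumerate}
\item There is $L>0$ such that $\Delta_hF(x)\leq L\n{h}^2$ for all $x\in X$ and all $h$ in some fixed ball about $0$.
\item Given a compact set $S\subseteq X$ and $\eta>0$, there are $r>0$ and a closed finite-codimensional subspace $Y$ such that $\Delta_hF(x)\leq\eta\n{h}^2$ whenever $\dist(x,S)\leq r$, $h\in Y$ and $\n{h}\leq r$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem_tame}
Every Lipschitz convex function on $X$ is a uniform limit of tame functions.
\end{lem}

\begin{proof}
Let $\varphi$ be convex and $\Lambda$-Lipschitz. Take compact convex sets $\{0\}=C_0\subseteq C_1\subseteq\dots\subseteq\rho B$ whose union is dense in $\rho B$. Define continuous convex functions
\[
G_n(w)\;=\;\min_{e\in C_n}G(w-e)\qquad\text{and}\qquad\Omega\;=\;\sum_{n=0}^\infty2^{-n-1}G_n.
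\]
Then $\frac12G\leq\Omega\leq G$. Fix $\lambda>2\Lambda\rho/c$ and set
\[
V(x)\;=\;\inf\set{\varphi(x-w)+\lambda\Omega(w)}{w\in X}.
\]
If $\n{w}\geq\rho$, then $G(w)\geq c\n{w}/\rho$ by convexity, so $\lambda\Omega(w)>\Lambda\n{w}$ and $w$ does worse than $0$. By weak compactness, the set $W(x)$ of minimizers is non-empty, and it lies in $\rho B$. The function $V$ is convex and $\Lambda$-Lipschitz, and $\varphi-\Lambda\rho\leq V\leq\varphi$. As $\rho$ can be arbitrarily small, it suffices to show that $V$ is tame.

First, we claim that if $x_m\to x$ and $w_m\in W(x_m)$, then a subsequence of $(w_m)$ converges in norm to an element of $W(x)$. We may assume that $w_m\to w\in\rho B$ weakly. We have
\[
\varphi(x_m-w_m)+\lambda\Omega(w_m)\;=\;V(x_m)\;\to\;V(x)\;\leq\;\varphi(x-w)+\lambda\Omega(w).
\]
Since $\varphi$ and all the $G_n$ are weakly lower semicontinuous, it follows that $w\in W(x)$ and that $G_n(w_m)\to G_n(w)$ for each $n$. Now $G_n(w)\to0$ as $n\to\infty$. So by \eqref{eqn_strong}, $\limsup_m\dist(w_m,C_n)$ tends to $0$ as $n\to\infty$. Thus $(w_m)$ is totally bounded, and the claim follows.

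Given $x\in X$, take $w\in W(x)$ and $e_n\in C_n$ with $G_n(w)=G(w-e_n)$. Using $w\pm h$ as competitors at $x\pm h$, with the same points $e_n$, we get
\begin{equation}\label{eqn_second}
\Delta_hV(x)\;\leq\;\lambda\sum_{n=0}^\infty2^{-n-1}\Delta_hG(w-e_n).
\end{equation}
As $\n{w-e_n}\leq2\rho$, we have $\Delta_hG(w-e_n)\leq M\n{h}^2$ when $\n{h}\leq\rho$. This gives condition (1).

For condition (2), let $S$ be compact and let $\eta>0$. By the claim, $W:=\bigcup_{x\in S}W(x)$ is compact. Choose $N$ with $\lambda M2^{-N}\leq\frac12\eta$, and apply Lemma \ref{lem_forms} to $W-C_N$ and $\eta/(2\lambda)$ to obtain $\tau$ and $Y$. By the claim again, there is $r\in(0,\min\{\tau,\rho\})$ such that $\dist(w,W)\leq\tau$ whenever $w\in W(x)$ and $\dist(x,S)\leq r$. For such $x$, and for $h\in Y$ with $\n{h}\leq r$, the terms in \eqref{eqn_second} with $n\leq N$ contribute at most $\frac12\eta\n{h}^2$, and so do the remaining terms.
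\end{proof}

\begin{lem}\label{lem_conv}
Every tame function is a uniform limit of $C^2$-smooth convex functions.
\end{lem}

\begin{proof}
We start with two observations about a tame function $F$. If $f$ is a subgradient of $F$ at $x$, then $0\leq F(x+h)-F(x)-f(h)\leq\Delta_hF(x)$, so $F$ is differentiable. Combining this estimate with $F(x+y)\geq F(x')+F'(x')(x+y-x')$ gives
\begin{equation}\label{eqn_gradient}
(F'(x')-F'(x))(y)\;\leq\;\Delta_yF(x)+\Delta_{x-x'}F(x').
\end{equation}
Taking $\n{y}=\n{x-x'}$ shows that $F'$ is $2L$-Lipschitz locally, and hence globally. Next, fix $z\in X$ and $\eta>0$, and let $Y$ be given by condition (2) for $S=\{z\}$. Taking $y\in Y$ of norm $\sqrt{L/\eta}\n{x-x'}$ in \eqref{eqn_gradient}, and rescaling, we find that
\begin{equation}\label{eqn_small}
|(F'(x')-F'(x))(y)|\;\leq\;2\sqrt{L\eta}\n{x-x'}\n{y}\qquad\text{for all }y\in Y,
\end{equation}
provided that $x$ and $x'$ are close enough to $z$.

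Now let $V$ be tame and let $\ep>0$. Choose vectors $v_i$, $i\in\N$, with $\sum\n{v_i}\leq\ep$, whose linear span $X_0$ is dense in $X$. Let $b$ be a $C^\infty$-smooth probability density on $\R$ supported in $[-1,1]$, and let $\mu$ be the corresponding product measure on $[-1,1]^\N$. Define
\[
F(x)\;=\;\int V\Big(x+\sum_i\xi_iv_i\Big)\,\mathrm{d}\mu(\xi).
\]
Then $|F-V|$ is at most $\ep$ times the Lipschitz constant of $V$. The sums $\sum_i\xi_iv_i$ form a compact set, so $F$ is tame. We show that $F$ is $C^2$-smooth.

Integration by parts in $\xi_i$ gives $F'(x)(v_i)=-\int V(x+\sum_j\xi_jv_j)\,\mathrm{d}\mu_i(\xi)$, where the signed measure $\mu_i$ is obtained from $\mu$ by replacing $b$ with $b'$ in the $i$th factor. As $V'$ is bounded and Lipschitz, the function $x\mapsto F'(x)(v)$ has a Lipschitz derivative whenever $v\in X_0$. Since $F'$ is $2L$-Lipschitz and $X_0$ is dense, the limit
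\[
Q_x(v,h)\;=\;\lim_{t\to0}t^{-1}(F'(x+th)-F'(x))(v)
\]
exists for all $v,h\in X$, and defines a bilinear form of norm at most $2L$. Moreover, $x\mapsto Q_x(v,\cdot)$ is a Lipschitz map into $X^*$ whenever $v\in X_0$.

Fix $z$, $\eta$ and $Y$ as in \eqref{eqn_small}. For $x$ near $z$, we have $\n{Q_x(y,\cdot)}\leq2\sqrt{L\eta}\n{y}$ for all $y\in Y$. As $X/Y$ is finite-dimensional, there is a finite subset of $X_0\cap2B$ whose convex hull $P$ is mapped by the quotient map onto a set containing the unit ball of $X/Y$. Thus every $v\in B$ can be written as $v=e+y$, where $e\in P$, $y\in Y$ and $\n{y}\leq3$. Consequently, there is a constant $C_P$ such that
\[
\n{Q_x-Q_z}\;\leq\;C_P\n{x-z}+12\sqrt{L\eta}
\]
for $x$ near $z$. Since $\eta$ is arbitrary, $x\mapsto Q_x$ is norm-continuous. The identity $(F'(x+h)-F'(x))(v)=\int_0^1Q_{x+th}(v,h)\,\mathrm{d}t$ now shows that $F'$ is $C^1$-smooth.
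\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_noc0} (1)]
The two conditions are necessary by Proposition \ref{prop_reduce} (3) and Theorem \ref{thm_hilbert}. If they hold, then $X$ is reflexive by Theorem \ref{thm_fwz}. It has $(A_2)$ by Lemmas \ref{lem_tame} and \ref{lem_conv} and Proposition \ref{prop_reduce} (1).
\end{proof}

\section{Trees and smoothness of higher order}\label{sect_trees}

The remaining counterexamples come from a single construction. Fix an integer $\kappa\geq2$ and set $L=4\kappa+1$. Let $A_j$, $j\in\N$, be pairwise disjoint, non-empty, countable sets. The elements of $A_j$ are called \emph{letters of label $j$}, and a \emph{word} is a finite, possibly empty, sequence of letters.

An \emph{$i$-word} is a word that has no letters of label less than $i$, and at most $L^{j-i+1}$ letters of label $j$ for each $j\geq i$. An \emph{$i$-block} is a letter of label $i$ followed by an $(i+1)$-word. Observe that a concatenation of at most $L$ $i$-blocks is an $i$-word.

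Let $T$ be the set of all $1$-words, and let $T_0=T\setminus\{\varnothing\}$. We write $s\preccurlyeq t$ if $s$ is an initial segment of $t$, and $\cat$ for concatenation. Given $s\in T_0$, let $\ell(s)$ be the label of its last letter.

\begin{defn}\label{defn_system}
A \emph{$\kappa$-system} in $X$ consists of vectors $(v_s)_{s\in T_0}$ in $X$ and a bounded family $(f_t)_{t\in T_0}$ in $X^*$, such that
\begin{enumerate}
\item $f_s(v_s)=1$ for all $s$,
\item $f_t(v_{s'})\leq f_t(v_s)$ for all $t$, whenever $s\preccurlyeq s'$, and
\item $\sum_j\kappa^{-j}\nu_j<\infty$, where $\nu_j=\sup\set{\n{v_s}}{\ell(s)=j}$.
\end{enumerate}
With it we associate the Lipschitz sublinear function $\varphi=\sup_tf_t$.
\end{defn}

The next lemma finds a point near which any convex approximant of $\varphi$ must grow at arbitrarily small scales.

\begin{lem}\label{lem_tree}
Let $\varphi$ be associated with a $\kappa$-system, and let $\psi$ be a continuous convex function with $|\varphi-\psi|\leq C$. Set $\pi_i=(2C+1)\kappa^{1-i}$ and $\eta_i=(2\kappa)^{1-i}$. Then there are words $t_i\in T$ and a norm-convergent sequence $(y_i)$ in $X$ such that, for all $i\in\N$ and $a\in A_i$, we have $t_i\cat a\in T$ and
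\[
\psi(y_i+\pi_iv_{t_i\cat a})\;\geq\;\psi(y_i)+\eta_i.
\]
\end{lem}

\begin{proof}
By Definition \ref{defn_system} (2) and Lemma \ref{lem_monotone},
\begin{equation}\label{eqn_order}
\psi(x+\alpha v_{s'})\;\leq\;\psi(x+\alpha v_s)\qquad\text{whenever }x\in X,\ \alpha\geq0\text{ and }s\preccurlyeq s'.
\end{equation}
We construct $t_i$ and $y_i$ so that $\n{y_{i+1}-y_i}\leq\pi_i\nu_i$ and
\begin{equation}\label{eqn_invariant}
t_i\cat w\in T\quad\text{and}\quad\psi(y_i+\pi_iv_{t_i\cat w})\geq\psi(y_i)+\eta_i\qquad\text{for every non-empty $i$-word $w$}.
\end{equation}
This will be enough, by Definition \ref{defn_system} (3). To begin, set $t_1=\varnothing$ and $y_1=0$. Then \eqref{eqn_invariant} holds, as $\psi(\pi_1v_w)\geq\pi_1-C\geq\psi(0)+1$.

Assume \eqref{eqn_invariant} for some $i$. If $s=t_i\cat w$, where $w$ is a non-empty $i$-word, let $p(s)\in(0,\pi_i]$ be the least positive number that satisfies
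\[
\psi(y_i+p(s)v_s)\;=\;\psi(y_i)+\eta_i.
\]
For $1\leq k\leq L$, let $P_k$ be the supremum of $p(t_i\cat w)$ over all concatenations $w$ of exactly $k$ $i$-blocks. Since $P_L-P_1\leq\pi_i$, there exists $k<L$ such that $P_{k+1}-P_k\leq\pi_i/(4\kappa)=\frac14\pi_{i+1}$. Choose $s$, consisting of $t_i$ followed by $k$ $i$-blocks, with $p(s)\geq P_k-\frac14\pi_{i+1}$. Take any $a\in A_i$, and define
\[
t_{i+1}\;=\;s\cat a\qquad\text{and}\qquad y_{i+1}\;=\;y_i+p(s)v_{t_{i+1}}.
\]
Then $\n{y_{i+1}-y_i}\leq\pi_i\nu_i$, and $\psi(y_{i+1})\leq\psi(y_i)+\eta_i$ by \eqref{eqn_order}.

Let $w$ be a non-empty $(i+1)$-word and set $s'=t_{i+1}\cat w$. This consists of $t_i$ followed by $k+1$ $i$-blocks. Hence $s'\in T$ and $p(s')\leq P_{k+1}\leq p(s)+\frac12\pi_{i+1}$. Using \eqref{eqn_order}, and then the convexity of $\psi$, we obtain
\begin{align*}
\psi(y_{i+1}+\pi_{i+1}v_{s'})\;&\geq\;\psi(y_i+(p(s)+\pi_{i+1})v_{s'})\\
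&\geq\;\psi(y_i)+\eta_i\,\frac{p(s)+\pi_{i+1}}{p(s')}\\
&\geq\;\psi(y_i)+\eta_i+\frac{\eta_i\pi_{i+1}}{2\pi_i}\;\geq\;\psi(y_{i+1})+\eta_{i+1}.
\end{align*}
This is \eqref{eqn_invariant} for $i+1$.
\end{proof}

To contradict this growth in the $C^3$-smooth case, we run the argument of Wells \cite{w} inside Euclidean subspaces of large finite dimension.

\begin{proof}[Proof of Theorem \ref{thm_noc0} (2)]
Suppose that $X$ has $(A_3)$. By Proposition \ref{prop_reduce} (3) and Theorem \ref{thm_fwz}, $X$ is superreflexive. By a theorem of James \cite{j}, there are $q\in(1,\infty)$ and $K>0$ such that
\begin{equation}\label{eqn_james}
\Big(\sum\n{x_n}^q\Big)^{1/q}\;\leq\;K\n{\sum x_n}
\end{equation}
for every finite basic sequence $(x_n)$ in $X$ with basis constant at most $2$. Let $q'$ be the conjugate exponent. Choose $\kappa$ so large that $(4\kappa+1)(2/\kappa)^{q'}<1$, and set $d_j=(2/\kappa)^j$. Let $A_j$ be the set of triples $(j,n,S)$, where $n\in\N$ and $S$ is an $n$-element subset of $\{1,\dots,n^3+n\}$.

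By Dvoretzky's Theorem and Mazur's construction of basic sequences \cite{fhhmz}, we can find subspaces $E_b\subseteq X$, indexed by the countable set of triples $b=(t,j,n)\in T\times\N\times\N$, with two properties. First, when suitably enumerated, they form a finite-dimensional decomposition of their closed span $Y$, with constant at most $2$. Second, $E_{(t,j,n)}$ has a basis $(e_{b,l})_{l\leq n^3+n}$ that satisfies
\[
\Big(\sum\alpha_l^2\Big)^{1/2}\;\leq\;\n{\sum\alpha_le_{b,l}}\;\leq\;2\Big(\sum\alpha_l^2\Big)^{1/2}.
\]
Let $e^*_{b,l}\in Y^*$ be the coordinate functionals. Given $s=t\cat(j,n,S)\in T_0$, set $b(s)=(t,j,n)$ and
\[
u_s\;=\;n^{-1/2}\sum_{l\in S}e_{b(s),l},\qquad u_s^*\;=\;n^{-1/2}\sum_{l\in S}e^*_{b(s),l}.
\]
For $s,t\in T_0$, define
\[
v_s\;=\;d_{\ell(s)}^{-1}u_s\qquad\text{and}\qquad f_t\;=\;\sum_{\varnothing\neq r\preccurlyeq t}d_{\ell(r)}u_r^*.
\]

We check that this is a $\kappa$-system in $Y$. The indices $b(r)$, $r\preccurlyeq t$, are distinct, and $|u_r^*(y)|$ is at most the norm of the component of $y$ in $E_{b(r)}$. By \eqref{eqn_james} and H\"older's inequality, $\n{f_t}\leq K(\sum_jL^jd_j^{q'})^{1/q'}$, and this is finite. Next, $0\leq f_t(v_s)\leq1$ for all $s$ and $t$, and $f_t(v_s)=1$ if $s\preccurlyeq t$. If $s$ is a proper initial segment of $s'$ and $f_t(v_{s'})\neq0$, then the immediate predecessor of $s'$ is an initial segment of $t$, so $f_t(v_s)=1$. This gives conditions (1) and (2). Condition (3) holds because $\kappa^{-j}\nu_j\leq2^{1-j}$.

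Let $\varphi$ be the associated function. As $Y$ has $(A_3)$, there is a $C^3$-smooth convex function $\psi$ on $Y$ at finite distance from $\varphi$. Since $f_t(e_{b,l})\geq0$ for all $t$, Lemma \ref{lem_monotone} shows that $\psi$ is non-decreasing in each direction $e_{b,l}$. Take $t_i$ and $y_i\to y$ from Lemma \ref{lem_tree}. There is a ball about $y$ on which $\n{\psi'}$ and $\n{\psi'''}$ are bounded by some $M$. As $\pi_i/d_i\to0$, we can fix $i$ so that this ball contains the ball of radius $4\tau$ about $y_i$, where $\tau=\pi_i/d_i$.

Let $n\in\N$ and $b=(t_i,i,n)$. Starting from $z_0=y_i$, we take $n$ steps of the form $z_k=z_{k-1}+h_k$, where $h_k=\tau n^{-1/2}e_{b,l_k}$ and the indices $l_k$ are distinct. At step $k$ we have $\sum_l\psi'(z_{k-1})(e_{b,l})^2\leq4M^2$, and at least $n^3$ indices are unused. So we can choose $l_k$ with $|\psi'(z_{k-1})(e_{b,l_k})|\leq2Mn^{-3/2}$. By monotonicity and Taylor's formula,
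\begin{align*}
\psi(z_k)-\psi(z_{k-1})\;&\leq\;\psi(z_{k-1}+h_k)-\psi(z_{k-1}-h_k)\\
&\leq\;2\psi'(z_{k-1})(h_k)+\tfrac13M\n{h_k}^3\;\leq\;4M\tau n^{-2}+3M\tau^3n^{-3/2}.
\end{align*}
The final point is $z_n=y_i+\pi_iv_{t_i\cat a}$, where $a=(i,n,\{l_1,\dots,l_n\})\in A_i$. Summing over $k$ and using Lemma \ref{lem_tree}, we get
\[
0\;<\;\eta_i\;\leq\;4M\tau n^{-1}+3M\tau^3n^{-1/2}.
\]
This is false for large $n$.
\end{proof}

\section{$C(K)$ spaces and a predual of a Lorentz space}

In this section we take $\kappa=16$, so that $L=65$, and $A_j=\{j\}\times\N$.

\begin{prop}\label{prop_weak}
Suppose that $X$ has a $16$-system such that $\nu_j\leq2^j$ for all $j$, and such that $(v_{t\cat(j,m)})_{m=1}^\infty$ is weakly null whenever these words belong to $T$. Then the associated function is not at finite distance from any $C^2$-smooth convex function.
\end{prop}

\begin{proof}
Suppose that $\psi$ is such a function, and take $t_i$ and $y_i\to y$ from Lemma \ref{lem_tree}. Let $\n{\psi''}\leq M$ near $y$. For large $i$ and all $m$, Taylor's formula gives
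\[
32^{1-i}\;=\;\eta_i\;\leq\;\pi_i\psi'(y_i)(v_{t_i\cat(i,m)})+M(2^i\pi_i)^2.
\]
Letting $m\to\infty$, we see that $32^{1-i}$ is bounded by a fixed multiple of $64^{-i}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_CK}]
If $K^{(\omega)}$ is empty, then $C(K)$ is finite-dimensional or isomorphic to $c_0$ \cite{bp}, and Theorem \ref{thm_c0} applies.

Assume that $K^{(\omega)}$ is non-empty. Let $\mathscr{K}$ be the family of all totally ordered subsets of $T_0$ on which $\ell$ is constant, including the empty set. This is a closed subset of $\{0,1\}^{T_0}$. Given $s\in T_0$, each member of the clopen set $U_s=\set{A\in\mathscr{K}}{s\in A}$ has at most $L^{\ell(s)}$ elements. So $\mathscr{K}$ is countable, each $U_s$ has finite Cantor-Bendixson height, and $\mathscr{K}^{(\omega)}\subseteq\{\varnothing\}$.

By the Mazurkiewicz-Sierpi\'nski classification, $\mathscr{K}$ embeds in the ordinal interval $[0,\omega^\omega]$, and this interval embeds in $K$ (if $K$ is uncountable, then it contains a Cantor set). Borsuk's extension theorem then shows that $C(K)$ contains an isometric copy of $C(\mathscr{K})$. See \cite{se} for these results. By Proposition \ref{prop_reduce} (2), it remains to show that $C(\mathscr{K})$ fails $(A_2)$.

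Let $A_{j,t}=\set{s\in T_0}{s\preccurlyeq t\text{ and }\ell(s)=j}\in\mathscr{K}$, and define
\[
v_s\;=\;2^{\ell(s)}\mathbf{1}_{U_s}\qquad\text{and}\qquad f_t\;=\;\sum_{j=1}^\infty2^{-j}\delta_{A_{j,t}}.
\]
Then $\n{f_t}\leq1$, and $f_t(v_s)$ equals $1$ if $s\preccurlyeq t$ and $0$ otherwise. Thus we have a $16$-system with $\nu_j=2^j$. The functions $v_{t\cat(j,m)}$, $m\in\N$, are bounded and disjointly supported, and hence weakly null. Proposition \ref{prop_weak} completes the proof.
\end{proof}

The same argument shows that the hypothesis under which norms are approximated in \cite[Section 4]{st} does not yield $(A_2)$.

\begin{example}
Let $w_n=1/n$, and let $X=d_*(w,1)$ be the canonical predual of the Lorentz sequence space $d(w,1)$. Every equivalent norm on $X$ can be approximated by $C^\infty$-smooth norms \cite[Example 4.4]{st}. However, $X$ does not have $(A_2)$.

Indeed, index the normalized, shrinking, symmetric basis of $X$ by $T_0$, and set $v_s=2^{\ell(s)}e_s$ and $f_t=\sum_{\varnothing\neq s\preccurlyeq t}2^{-\ell(s)}e_s^*$. A sum of $n$ distinct coordinate functionals has norm at most $1+\log n$, so $\n{f_t}\leq\sum_j2^{-j}(1+j\log65)$. The basis is weakly null, and therefore Proposition \ref{prop_weak} applies.
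\end{example}

Two questions are left open by our results.

\begin{prob}
Is every separable Banach space with $(A_3)$ isomorphic to a subspace of $c_0$?
\end{prob}

\begin{prob}
Does $\ell_p(\Gamma)$ have $(A_2)$ when $2<p<\infty$ and $\Gamma$ is uncountable?
\end{prob}

\end{document}
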